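\documentclass{amsart}
\usepackage{amssymb,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\newcommand{\mbf}{\mathbf}
\newcommand{\op}{\operatorname}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\begin{abstract}
We give a short proof of the Profinite Theorem of Nation and Paolini: every model of $\op{Th}(\mbf F_n)$ maps canonically into the profinite-bounded completion $\mbf H_n$ of the free lattice $\mbf F_n$, the lattice $\mbf H_n$ is the Dedekind-MacNeille completion of $\mbf F_n$, and a positive $\forall\exists$-sentence holds in $\mbf H_n$ and fails in $\mbf F_n$. The proof uses no completely join irreducible elements, canonical forms or rank computations. We also separate $\mbf F_n$ from $\mbf F_{n+1}$ by a positive $\exists\forall$-sentence in a few lines, and we recover their theorem on ideal lattices.
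\end{abstract}

\title{Short Proofs of Elementary Properties of Free Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two of the first questions that a model theorist asks about the free algebras of a variety are the following:
\begin{enumerate}[(A)]
\item How much logic is needed to tell different ranks apart?
\item What can be said of the other models of the theory of a free algebra?
\end{enumerate}
For the free lattices $\mbf F_n$ these questions were taken up by Nation and Paolini in \cite{NP1}. The same authors went on to show that the universal theory of the infinite free lattices is decidable \cite{NP2} and that their full theory is not \cite{NP3}. The purpose of this note is to show that the theorems of \cite{NP1} need much less of the structure theory of free lattices than their proofs suggest.

\medskip

We begin with (A). In \cite[Theorem~1.2]{NP1}, a positive $\exists\forall$-sentence separating $\mbf F_3$ from $\mbf F_4$ is obtained by cutting $\mbf F_3$ into intervals and locating the copies of $\mbf F_4$ among them. The statement was extended in \cite{NP2} to all finite ranks, and to many other varieties of lattices. We prove it in the following form.

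\begin{theorem}\label{positive}
For every $1\leq n<\omega$ there is a positive $\exists\forall$-sentence $\pi_n$ which is true in every $n$-generated lattice and false in every lattice with more than $n$ doubly prime elements. In particular, $\pi_n$ is true in $\mbf F_n$ and false in $\mbf F_{n+1}$.
\end{theorem}

The sentence just writes out the classical partition of a lattice into a filter and an ideal determined by its generators \cite[Lemma~1.4]{FJN}. We have not compared it with the sentence of \cite[Section~5]{NP2}, and we claim no priority for it.

\medskip

Our main concern is (B), and the central result of \cite{NP1}, called there the Profinite Theorem \cite[Theorem~1.3]{NP1}. The profinite-bounded completion $\mbf H_n$ is recalled in Section~\ref{sec:profinite}.

\begin{theorem}\label{profinite}
Let $3\leq n<\omega$.
\begin{enumerate}[(1)]
\item Every lattice $\mbf K\equiv\mbf F_n$ has exactly $n$ doubly prime elements. Once these are enumerated, there is a unique homomorphism $h_{\mbf K}:\mbf K\to\mbf H_n$ sending them, in order, to the generators of\/ $\mbf F_n\leq\mbf H_n$.
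\item $\mbf H_n$ is isomorphic to the Dedekind-MacNeille completion $\op{DM}(\mbf F_n)$.
\item $\mbf H_n\not\equiv\mbf F_n$. Indeed, the following positive sentence is true in $\mbf H_n$ and false in $\mbf F_n$:
\[ \tau:\qquad \forall x\,\forall y\,\forall z\,\exists u\quad u=x+y\bigl(z+x(y+zu)\bigr). \]
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the one in \cite{NP1}. Its substantial part is (2). There, closed ideals are compared through the completely join irreducible elements that they contain, sorted by $D$-rank, and this requires the join-density of those elements and their relation to the finite quotients defining $\mbf H_n$. We replace all of this by one observation: an element of $\mbf H_n$ lies between the two endpoints of the fibre over each of its coordinates. It follows at once that $\mbf F_n$ is join-dense and meet-dense in $\mbf H_n$, which is the characteristic property of the Dedekind-MacNeille completion found by Banaschewski \cite{Ban} and Schmidt \cite{Sch}.

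In (1) we keep the idea of \cite{NP1} of transferring finite interval partitions to $\mbf K$, but we need no criterion for prime models. In (3) we use the Knaster-Tarski theorem, as \cite{NP1} does. However, instead of quoting a fixed-point free polynomial from \cite[Section~I.5]{FJN}, we verify one by a short minimal-length argument. Examples of this kind go back to Whitman \cite{W2}, and the polynomial itself is not claimed to be new. Day's theorem \cite{Day77} enters only through the injectivity of the map $\mbf F_n\to\mbf H_n$. We include a proof of this too, so that no part of the work is left to a reference.

\medskip

For completeness we also derive the remaining theorem, \cite[Theorem~1.4]{NP1}. Here the gain is small, and the key induction is that of Nation and Paolini.

\begin{theorem}\label{ideals}
If a lattice $\mbf K$ satisfies Whitman's condition and has a generating set of join prime elements, then $\mbf K$, $\op{DM}(\mbf K)$ and $\op{Id}(\mbf K)$ satisfy the same positive universal sentences. Moreover, for $3\leq n<\omega$, $\op{DM}(\mbf F_n)$ is a retract of\/ $\op{Id}(\mbf F_n)$, and hence satisfies every positive sentence true in $\op{Id}(\mbf F_n)$.
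\end{theorem}

\section{Notation}

Joins and meets are written as sums and products. The language has only these two operations, and $s\leq t$ abbreviates the atomic formula $s+t=t$. The free generators of $\mbf F_n$ form the set $X$. The \emph{length} of an element of $\mbf F_n$ is the least length of a term representing it. Thus an element outside $X$ is a join or a meet of two shorter elements.

An element $a$ is \emph{join prime} if $a\leq b+c$ implies $a\leq b$ or $a\leq c$. \emph{Meet prime} is the dual notion, and \emph{doubly prime} means both. By Whitman \cite{W1}, the generators of $\mbf F_n$ are pairwise incomparable and doubly prime, and $\mbf F_n$ satisfies:
\[ \mathrm{(W)}\qquad ab\leq c+d \ \text{ implies }\ a\leq c+d,\ \ b\leq c+d,\ \ ab\leq c\ \text{ or }\ ab\leq d. \]

For a subset $D$ of a lattice $\mbf K$, let $D^u$ and $D^\ell$ be its sets of upper and lower bounds in $\mbf K$. The sets $D^\ell$ are called \emph{closed}; they are the sets $C$ with $C=C^{u\ell}$. Ordered by inclusion, they form $\op{DM}(\mbf K)$. The ideal lattice $\op{Id}(\mbf K)$ includes the empty set exactly when $\mbf K$ has no least element, so that every closed set is an ideal.

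\section{The positive theory}

Consider the following positive quantifier-free formula, where $S$ ranges over all subsets of $\{1,\dots,n\}$ and an inequality with an empty index set is omitted:
\[ \varphi_n(\mbf z,w):\qquad \mathop{\&}_{S}\ \Bigl(\ \prod_{i\in S}z_i\leq w\quad\op{OR}\quad w\leq\sum_{i\notin S}z_i\ \Bigr). \]

\begin{lemma}\label{partition}
Let $z_1,\dots,z_n,w$ be elements of a lattice.
\begin{enumerate}[(1)]
\item If $w$ lies in the sublattice generated by the $z_i$, then $\varphi_n(\mbf z,w)$ holds.
\item If $w$ is doubly prime and $\varphi_n(\mbf z,w)$ holds, then $w$ is one of the $z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements satisfying the clause for $S$ form the union of a filter and an ideal, one of which may be empty. Such a union is a sublattice, and this one contains every $z_i$.

(2) Take $S=\{i: z_i\nleq w\}$. As $w$ is meet prime, the first alternative is not available. As $w$ is join prime, the second gives $w\leq z_i$ for some $i\notin S$. Hence $w=z_i$.
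\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Let $\pi_n$ be $\exists z_1\cdots\exists z_n\,\forall w\ \varphi_n(\mbf z,w)$. By (1), it holds in every $n$-generated lattice. By (2), its models have at most $n$ doubly prime elements.
\end{proof}

The lemma also shows that $X$ is precisely the set of doubly prime elements of~$\mbf F_n$.

\section{The profinite-bounded completion}\label{sec:profinite}

Fix $3\leq n<\omega$. A homomorphism from $\mbf F_n$ to a finite lattice is \emph{bounded} if each of its nonempty fibres has a least and a greatest element, that is, is an interval. For $k<\omega$, let $\mathcal V_k$ be the variety of lattices whose finitely generated sublattices are lower and upper bounded with both $D$-ranks at most $k$. Let $\mbf B_k$ be the free lattice of $\mathcal V_k$ on $X$, and let $h_k:\mbf F_n\to\mbf B_k$ be the natural surjection. We never need the definition of $D$-rank, only the standard facts behind the construction of $\mbf H_n$.

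\begin{fact}[{\cite{Nation}, \cite[Chapter~II]{FJN}}]\label{system}
Each $\mbf B_k$ is finite, each $h_k$ is bounded, and $h_k=f_kh_{k+1}$ for a homomorphism $f_k:\mbf B_{k+1}\to\mbf B_k$. Every bounded homomorphism from $\mbf F_n$ to a finite lattice factors through some $h_k$.
\end{fact}

For $a\in B_k$, write $h_k^{-1}(a)=[\beta_k(a),\alpha_k(a)]$. By definition, $\mbf H_n$ is the inverse limit of the $\mbf B_k$: it consists of the sequences $\mbf c=(c_k:k<\omega)$ with $f_k(c_{k+1})=c_k$. Surjective homomorphisms of finite lattices preserve all joins and meets, so $\mbf H_n$ is a complete lattice under the coordinatewise operations.

\begin{lemma}[Day \cite{Day77}]\label{day}
If $s\nleq t$ in $\mbf F_n$, then $f(s)\nleq f(t)$ for some bounded homomorphism $f$ from $\mbf F_n$ to a finite lattice.
\end{lemma}

A proof is given at the end of the section. By Lemma~\ref{day} and Fact~\ref{system}, the map $w\mapsto(h_k(w):k<\omega)$ is an embedding, and we regard $\mbf F_n$ as a sublattice of $\mbf H_n$.

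\begin{proof}[Proof of Theorem~\ref{profinite}(1)]
Let $\delta(\mbf y)$ say that $y_1,\dots,y_n$ list the doubly prime elements without repetition. In $\mbf F_n$ its solutions are the enumerations of $X$, so it also has a solution $\mbf e$ in $\mbf K$. Fix an enumeration $\mbf x$ of $X$. Every permutation of $X$ extends to an automorphism, so for every formula $\psi$:
\[ \mbf F_n\models\psi(\mbf x)\ \Rightarrow\ \mbf F_n\models\forall\mbf y\,(\delta(\mbf y)\to\psi(\mbf y))\ \Rightarrow\ \mbf K\models\psi(\mbf e). \]
Hence $w(\mbf x)\mapsto w(\mbf e)$ is an elementary embedding, and we may assume $\mbf F_n\preccurlyeq\mbf K$.

For $a\in B_k$, let $J_k(a)$ be the interval $[\beta_k(a),\alpha_k(a)]$ computed in $\mbf K$. Since the $\mbf B_k$ are finite, each of the following is first-order with parameters in $\mbf F_n$. Each holds in $\mbf F_n$, and therefore in $\mbf K$:
\begin{enumerate}[(i)]
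\item the intervals $J_k(a)$, for $a\in B_k$, partition the lattice;
\item if $u\in J_k(a)$ and $v\in J_k(b)$, then $u+v\in J_k(a+b)$ and $uv\in J_k(ab)$;
\item $J_{k+1}(a)\subseteq J_k(f_k(a))$.
\end{enumerate}
Let the $k$-th coordinate of $h_{\mbf K}(u)$ be the $a$ with $u\in J_k(a)$. By (i)--(iii) this defines a homomorphism $\mbf K\to\mbf H_n$, and it fixes $\mbf F_n$ pointwise. Any homomorphism fixing $X$ sends $J_k(a)$ between $\beta_k(a)$ and $\alpha_k(a)$, both of which have $k$-th coordinate $a$. So it equals $h_{\mbf K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profinite}(2)]
For every $\mbf c\in H_n$ and $k<\omega$ we have:
\begin{equation}\tag{$\star$}
\beta_k(c_k)\leq\mbf c\leq\alpha_k(c_k).
\end{equation}
It suffices to check this in the coordinates $m\geq k$. Choose $w\in F_n$ with $h_m(w)=c_m$. Then $h_k(w)=c_k$, so $\beta_k(c_k)\leq w\leq\alpha_k(c_k)$; now apply $h_m$.

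Both bounds in $(\star)$ agree with $\mbf c$ in coordinate $k$. So, as $k$ varies, $\mbf c$ is the join of the $\beta_k(c_k)$ and the meet of the $\alpha_k(c_k)$. Put
\[ I_{\mbf c}=\{w\in F_n:w\leq\mbf c\}. \]
Since $\mbf c$ is the join of $I_{\mbf c}$, we have $\mbf c\leq\mbf d$ if and only if $I_{\mbf c}\subseteq I_{\mbf d}$. Since $\mbf c$ is the meet of the $\alpha_k(c_k)$, the set $I_{\mbf c}=\{\alpha_k(c_k):k<\omega\}^\ell$ is closed. Finally, any closed set $D^\ell$ is $I_{\mbf c}$, where $\mbf c$ is the meet of $D$ in $\mbf H_n$. Thus $\mbf c\mapsto I_{\mbf c}$ is an isomorphism of $\mbf H_n$ onto $\op{DM}(\mbf F_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{profinite}(3)]
An order-preserving map of a complete lattice to itself has a fixed point \cite{Tarski}, so $\tau$ holds in $\mbf H_n$.

Suppose that $\tau$ holds in $\mbf F_n$, and apply it to three distinct generators $x_0,x_1,x_2$. Naming the subterms of the equation, we obtain elements such that
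\[ u_i=x_i+v_{i+1},\qquad v_i=x_iu_{i+1}\qquad(i\in\mathbb Z/3\mathbb Z). \]
Reversing the order and exchanging the $u$'s with the $v$'s leaves this system unchanged, so we may argue by duality.

First, \emph{$x_j$ is the only generator below $u_j$}. As $u_j\leq x_j+x_{j+1}$, the only other candidate is $x_{j+1}$. But $x_{j+1}\leq x_j+v_{j+1}$ would give $x_{j+1}\leq v_{j+1}\leq u_{j+2}\leq x_{j+2}+x_j$, which is false. Dually, \emph{$x_i$ is the only generator above $v_i$}.

Let $w$ be a shortest element with $v_i\leq w\leq u_j$ for some $i\neq j$. Such elements exist, because $v_1\leq u_0$. By the previous paragraph $w$ is not a generator, so by duality we may assume that $w=s+t$ with $s$ and $t$ shorter than $w$.

We may also assume that $u_{i+1}\nleq w$. For if $u_{i+1}\leq w$, then $x_{i+1}\leq u_j$, so $j=i+1$ and $w=u_{i+1}\geq v_{i+2}$. We can then replace $i$ by $i+2$, and $u_{i+3}=u_i\nleq w$ because $x_i\nleq u_{i+1}$.

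Now apply (W) to $v_i=x_iu_{i+1}\leq s+t=w$. Neither $x_i$ nor $u_{i+1}$ is below $w$, so $v_i\leq s$ or $v_i\leq t$. Then $s$ or $t$ lies in $[v_i,u_j]$, against the choice of $w$.
\end{proof}

For the reader who prefers not to quote Lemma~\ref{day}, here is Day's doubling argument. Given an interval $I=[c,d]$ of a lattice $\mbf L$, let $L[I]=(L\setminus I)\cup(I\times\{0,1\})$, with projection $\lambda$ onto $L$. Put $a\leq b$ if $\lambda(a)\leq\lambda(b)$, except when $a\in I\times\{1\}$ and $b\in I\times\{0\}$. This construction is self-dual, $\mbf L[I]$ is a lattice, and $\lambda$ is a homomorphism \cite{Day70}.

\begin{proof}[Proof of Lemma~\ref{day}]
We use induction on the sum of the lengths of $s$ and $t$. If $s$ is a generator, take the homomorphism onto the two-element lattice that sends $w$ to $1$ exactly when $s\leq w$. It is bounded, since by Lemma~\ref{partition}(1) the fibre of $0$ is the ideal below $\sum(X\setminus\{s\})$. If $s$ is a join of two shorter elements, apply the induction hypothesis to one that is not below $t$. The dual cases for $t$ are treated likewise.

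There remains the case $s=s_1s_2$, $t=t_1+t_2$, with the $s_i$ shorter than $s$ and the $t_i$ shorter than $t$. A finite product of bounded homomorphisms is bounded, since its fibres are intersections of intervals. So by induction there is a single bounded $f:\mbf F_n\to\mbf L$, with $\mbf L$ finite, such that $f(s_i)\nleq f(t)$ and $f(s)\nleq f(t_i)$ for $i=1,2$. Put $c=f(s)$ and $d=f(t)$. If $c\nleq d$ we are done. Otherwise let $I=[c,d]$, and use freeness to choose $g:\mbf F_n\to\mbf L[I]$ with $\lambda g=f$. The $f(s_i)$ are above $c$ and outside $I$, so $g(s)\geq(c,1)$. Dually $g(t)\leq(d,0)$. Hence $g(s)\nleq g(t)$.

It remains to see that $g$ is bounded, and by duality it is enough to find least elements in its fibres. Let $w^-$ be the least element of the $f$-fibre of $w$, and let $U$ be the filter $\{w:g(w)\geq(c,1)\}$. If $w\notin U$, then $g(w)$ is least in its $\lambda$-fibre, so $g(w^-)=g(w)$.

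Let $P$ be the finite set of those members of $U$ which are generators or have the form $v^-+w^-$. By induction on length, each $w\in U$ lies above the meet of a nonempty subset of $P$. The only case that is not immediate is $w=w_1+w_2$ with $w_1,w_2\notin U$, and then $w\geq w_1^-+w_2^-\in P$. So $p=\prod P$ is the least element of $U$. A $\lambda$-fibre has at most one element above $(c,1)$. Therefore the least element of the $g$-fibre of $w$ is $w^-+p$ if $w\in U$, and $w^-$ if $w\notin U$.
\end{proof}

\section{Proof of Theorem~\ref{ideals}}

The first step is a condensed form of the argument of \cite[Lemma~5.3]{NP1}.

\begin{proposition}\label{sublattice}
If\/ $\mbf K$ satisfies $\mathrm{(W)}$ and is generated by join prime elements, then $\op{DM}(\mbf K)$ is a sublattice of\/ $\op{Id}(\mbf K)$.
\end{proposition}

\begin{proof}
Intersections of closed sets are closed. Let $I,J$ be closed, and let $w$ lie outside the ideal $I+J$. It suffices to find $f\in I^u$ and $g\in J^u$ with $w\nleq f+g$, for then $w\notin(I+J)^{u\ell}$.

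As $I$ and $J$ are closed, there are $f_0\in I^u$ and $g_0\in J^u$ with $w\nleq f_0$ and $w\nleq g_0$. We use induction on a term for $w$ in the join prime generators. If $w$ is a generator, take $(f_0,g_0)$. If $w=w_1+w_2$, take the pair belonging to a joinand outside $I+J$. If $w=w_1w_2$, then both $w_i$ are outside $I+J$ and have pairs $(f_i,g_i)$. By (W), the pair $(f_0f_1f_2,\,g_0g_1g_2)$ works for $w$.
\end{proof}

Thus $\mbf K\leq\op{DM}(\mbf K)\leq\op{Id}(\mbf K)$, and universal sentences pass to sublattices. Conversely, every positive universal sentence true in a lattice is true in its ideal lattice, by the theorem of Baker and Hales \cite{BH}. (The empty ideal is harmless: if $\mbf K$ has no least element and we adjoin one, every finitely generated sublattice of the result embeds in $\mbf K$.) This proves the first assertion.

For the second, define $r:\op{Id}(\mbf F_n)\to\mbf H_n$ by
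\[ r(I)=(\max h_k(I):k<\omega). \]
The maxima exist because $h_k(I)$ is finite, nonempty and closed under joins, and they are compatible with the $f_k$. If $i\in I$ and $j\in J$ attain the $k$-th maxima, then $i+j$ attains it for $I+J$, and $ij$ attains it for $I\cap J$. So $r$ is a homomorphism, and $r(I_{\mbf c})=\mbf c$ by $(\star)$. Hence $I\mapsto I_{r(I)}$ retracts $\op{Id}(\mbf F_n)$ onto its sublattice $\op{DM}(\mbf F_n)$. Since surjective homomorphisms preserve positive sentences, the proof is complete. \qed

\end{document}
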